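\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}

\title{Lattices Are Optimal for Piercing the Translates of Two Rectangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the least density of a planar set that meets every translate of two given axis-parallel rectangles, and we show that a lattice always attains it. This answers a question of Dumitrescu and Tkadlec.
\end{abstract}

\section{Introduction}

\subsection{Piercing densities}
We consider point sets that meet all translates of two closed axis-parallel rectangles. If one rectangle fits inside the other, the problem is trivial. Otherwise we may rescale the axes so that the rectangles have sizes $w\times1$ and $1\times h$, with $w,h\ge1$.

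Call $P\subset\R^2$ \emph{$(w,h)$-piercing} if it meets every translate of both rectangles. Let $A(w,h)$ be the reciprocal of the infimum of the lower densities of such sets, measured in large discs centered at the origin. Define $A_L(w,h)$ in the same way, allowing only lattices. The best previous result is the following.

\begin{theorem}[Dumitrescu and Tkadlec {\cite[Theorem 1]{DT1}}]\label{thm:DT}
If $\lfloor w\rfloor\ne\lfloor h\rfloor$, then $A(w,h)=A_L(w,h)=\min(w,h)$. If $w=k+x$ and $h=k+y$, with $k\ge1$ an integer and $x,y\in[0,1)$, then
\[
\max\Big\{k,\ 1+\frac{(w-1)(h-1)}k\Big\}\le A_L(w,h)\le A(w,h)\le k+xy .
\]
\end{theorem}

The two bounds agree when $k=1$ or $xy=0$, and differ otherwise. The second open question of \cite{DT1} asks for the value of $A(w,h)$ when $k\ge2$, and whether it equals $A_L(w,h)$.

\subsection{The exact value}
We show that the lower bound is the true value.

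\begin{theorem}\label{thm:main}
If $\lfloor w\rfloor=\lfloor h\rfloor=k$, then
\[
A(w,h)=A_L(w,h)=\max\Big\{k,\ 1+\frac{(w-1)(h-1)}k\Big\}.
\]
Consequently, for any two axis-parallel rectangles, some lattice is a sparsest set piercing all their translates.
\end{theorem}

Put $X=1-x$ and $Y=1-y$. The second term of the maximum equals $k+xy-\frac{k-1}kXY$. It is therefore at least $k$ exactly when
\begin{equation}\label{eq:range}
k\,xy\ge(k-1)XY .
\end{equation}

The main tool is an inequality for periodic sets. Let $M\ge10k$ be an integer. Let $P$ be a $(w,h)$-piercing set that is invariant under $M\Z^2$ and has finitely many points, $|P|$ in all, on the torus $\R^2/M\Z^2$. The \emph{window} at $z$ is the rectangle $z+[0,w]\times[0,h]$, and $N(z)$ denotes the number of points of $P$ in it. We will see that $N\ge k$ almost everywhere. On the torus, set
\[
\Delta=\operatorname{area}\{z: N(z)=k\},\qquad E=\int\big(N(z)-k-1\big)^+\,dz .
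\]

\begin{theorem}\label{thm:windows}
If $k\ge2$, $0<x,y<1$ and \eqref{eq:range} holds, then $\Delta-E\le XY|P|/k$.
\end{theorem}

Section~\ref{sec:sparse} describes the windows with $k$ points. The two estimates behind Theorem~\ref{thm:windows} are proved in Section~\ref{sec:three} for $k\ge3$ and in Section~\ref{sec:two} for $k=2$. Theorems~\ref{thm:windows} and~\ref{thm:main} are derived in Section~\ref{sec:end}.

\subsection{Further comments}

\subsubsection*{Lattices and arbitrary sets}
For a single centrally symmetric convex disc, lattices are optimal both for translative packing and for translative covering, by classical theorems of L.~Fejes T\'oth \cite{FT} and Rogers \cite{Ro}. Piercing the translates of one body is a covering problem, but piercing those of two bodies is not. For every $n\ge3$ there are families of $n$ axis-parallel rectangles for which no lattice is optimal \cite{DT2}. Theorem~\ref{thm:main} settles the one remaining value of $n$.

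\subsubsection*{The earlier upper bound}
Counting points in $w\times h$ windows is the method of \cite{DT1}. So is the observation that a window with $k$ points has them in $k^2$ small cells (Lemma~\ref{lem:sparse}(a)). The bound $k+xy$ follows from this observation alone. We show in addition that such a window either shares no point with the other such windows of the same grid, or lies next to windows with at least $k+2$ points. The bookkeeping is a discharging argument.

\section{Sparse windows}\label{sec:sparse}

Throughout Sections~\ref{sec:sparse}--\ref{sec:two}, $P$ is periodic as above, $k\ge2$ and $0<x,y<1$. All counts are taken on the torus.

\subsection{Grids}
Fix a \emph{phase} $u\in[0,1)^2$ and use coordinates $(\xi,\eta)$ with origin $u$. We discard the null set of phases for which some point of $P$ has $\xi\in\Z+\{0,x\}$ or $\eta\in\Z+\{0,y\}$.

\emph{Column} $i$ is the set $i+x<\xi<i+1$, and \emph{row} $j$ is the set $j+y<\eta<j+1$. Their intersection is the \emph{cell} $(i,j)$. For integers $i,j$, let $W(i,j)$ be the window at $(i,j)$. It meets $k$ columns and $k$ rows. We call it \emph{sparse} if it contains exactly $k$ points of $P$.

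Let $m=m(u)$ be the number of sparse windows, and $n=n(u)$ the number of points that lie in cells. A given point lies in a cell for a set of phases of measure $XY$. Hence
\begin{equation}\label{eq:means}
\int m\,du=\Delta,\qquad \int n\,du=XY|P| .
\end{equation}
All our notions are invariant under reflections in the axes and under exchange of the axes. We state each of them in one orientation only.

\begin{lemma}\label{lem:sparse}
\begin{enumerate}
\item[(a)] Each $W(i,j)$ contains at least $k$ points. In a sparse window all points lie in cells, one in each row and one in each column. Consecutive abscissae differ by at most $1$, and so do consecutive ordinates.
\item[(b)] If $W(i,j)$ and $W(i+d,j)$ are sparse and $1\le d\le k$, then so are the windows between them.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Consider $W(0,0)$. For $0\le j\le k$, take the $w\times1$ rectangles in it whose lower sides are at heights $0,\dots,j-1$ and $j+y,\dots,k-1+y$. They contain $k$ distinct points, none of which has $j<\eta<j+y$. So the points of a sparse window lie in rows, one in each. A gap larger than $1$ between consecutive ordinates would leave a $w\times1$ rectangle empty. The same holds for columns.

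(b) An intermediate window is covered by the two given ones. Hence it has one point in each of its columns, and no other point.
\end{proof}

\subsection{Blockers and good corners}
Represent $W(i,j)$ by the unit square centered at $(i,j)$, its \emph{tile}. The vertices of tiles are called \emph{nodes}, and the four vertices of a tile are the \emph{corners} of its window. Two sparse windows whose tiles share an edge form a \emph{link}. The \emph{ends} of the link are the two nodes on that edge.

Let $W=W(0,0)$ be sparse, with abscissae $\xi_1<\dots<\xi_k$ and ordinates $\eta_1<\dots<\eta_k$. A \emph{right blocker} of $W$ is a point $R\in P$ in $(\xi_k,\xi_k+1]\times[0,h]$. One exists because $P$ is piercing and locally finite. It lies outside $W$, hence in column $k$. We say that $R$ is
\[
\text{\emph{low} if }\ \eta(R)<\eta_{k-1}-(k-2),\qquad
\text{\emph{high} if }\ \eta(R)>\eta_2+(k-2),
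\]
and \emph{level} otherwise. A low blocker lies below $\eta_1$ and a high one lies above $\eta_k$. In particular, a blocker whose ordinate is between $\eta_1$ and $\eta_k$ is level.

Left blockers are defined in the same way. So are top and bottom blockers, which are \emph{leftward}, \emph{rightward} or level. For each sparse window we fix one blocker on each side, and \emph{we choose a level one whenever possible}. Denote by $R$ and $T$ the chosen right and top blockers.

The north-east corner of $W$ is \emph{good} if $R$ is level, or $T$ is level, or $R$ is high and $T$ is rightward. Otherwise it is \emph{bad}, and then $R$ is low or $T$ is leftward. The other three corners are treated symmetrically.

\subsection{Windows with many points}
The \emph{frame} of a window is the set of its points at distance at most $1$ from its boundary. The rest of the window is its \emph{center}. For $W$ as above, put
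\[
Q=[\xi_k+1-k,\ \xi_k+1]\times[\eta_k+1-k,\ \eta_k+1].
\]
Let $Z_0$ be the set of positions $z$ whose window contains $Q$ in its interior. This is an open $x\times y$ rectangle, and $Z_0\subset(0,1)^2$.

\begin{lemma}\label{lem:block}
Suppose that the north-east corner of $W$ is good. There is an open $x\times y$ rectangle $Z\subset(0,1)^2$ such that, for $z\in Z$, the window at $z$ contains all the points of $W$ and has two further points in its frame. Moreover, every point of $W$ other than the leftmost and the lowest lies in its center. If $k=2$, then $Z=Z_0$.
\end{lemma}

\begin{proof}
Suppose that $R$ is level. Put $\eta^*=\max(\eta_k,\eta(R))$, so that $\eta^*\le\eta_2+k-2$, and let
\[
Z=(\xi_k+1-w,\ \xi_k+1-k)\times(\eta^*+1-h,\ \eta^*+1-k).
\]
Take $z=(t,s)\in Z$. By Lemma~\ref{lem:sparse}(a),
\[
t+1<\xi_2\le\xi_k<t+w-1,\qquad s+1<\eta_2\le\eta^*<s+h-1 .
\]
So the window at $z$ contains the points of $W$, and the claim about its center holds. It also contains $R$, because $\xi(R)\le\xi_k+1$ and $\eta(R)\ge\eta^*+1-k$. The point $R$ is in the frame because $\xi(R)>w>t+w-1$. The top $w\times1$ strip of the window lies above $\eta^*$ and supplies one more point.

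The case where $T$ is level is symmetric. If $R$ is high and $T$ is rightward, then both lie in $Q$, and we take $Z=Z_0$.
\end{proof}

A node is \emph{full} if the four windows around it are sparse. It is a \emph{cross} if, in addition, the south-west one of these windows has a point in its south-west cell.

\begin{lemma}\label{lem:cross}
If the north-east corner of $W$ is a cross, then $Q$ contains $k+3$ points that lie in cells.
\end{lemma}

\begin{proof}
The $k-1$ points of $W$ outside the cell $(0,0)$ belong to all four windows around the node. So the other three windows have their remaining points in the cells $(k,0)$, $(0,k)$ and $(k,k)$. By Lemma~\ref{lem:sparse}(a), these three points lie in
$[\xi_2-1,\xi_k+1]\times[\eta_2-1,\eta_k+1]$, which is contained in $Q$.
\end{proof}

Our goal is the following statement.

\begin{proposition}\label{prop:B}
There is a function $B=B(u)\ge0$ such that
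\begin{equation}\label{eq:excess}
xy\int B\,du\le XY\,E
\end{equation}
and, for almost every phase,
\begin{equation}\label{eq:count}
k\,m\le n+(k-1)B .
\end{equation}
\end{proposition}

All the choices made below can be taken piecewise constant in $u$, so no question of measurability arises.

\section{The case $k\ge3$}\label{sec:three}

Give weight $2$ to each cross, and weight $1$ to each other node that is a good corner of some sparse window. Let $B$ be the total weight.

\subsection{Proof of \eqref{eq:excess}}
To each weighted node attach one $x\times y$ rectangle of positions. Use Lemma~\ref{lem:block} for weight $1$, and the rectangle $Z_0$ of Lemma~\ref{lem:cross} for weight $2$. The rectangle lies in the open unit square centered at the node. Thus, at a given phase, the rectangles are disjoint.

For a position $z$, let $\mu_j(z)$ be the measure of the set of phases for which $z$ lies in a rectangle of weight $j$. By Fubini's theorem, it suffices to prove
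\[
\mu_1+2\mu_2\le XY\,G,\qquad\text{where } G=N(z)-k-1,
\]
whenever the left side is positive. In that case $G\ge1$.

If $G=1$, then $\mu_2=0$. As $k\ge3$, Lemma~\ref{lem:block} provides a point $p$ in the center of the window at $z$. At every phase counted by $\mu_1$, the two points of this window that do not belong to the sparse window are in the frame. So $p$ belongs to the sparse window and lies in a cell. Hence $\mu_1\le XY$.

If $G\ge2$, we count the points of the window that lie in cells and get $k\mu_1+(k+3)\mu_2\le XY(k+1+G)$. Since $k\ge3$, this gives
\[
\mu_1+2\mu_2\le\frac{2(k+1+G)}{k+3}\,XY\le XY\,G. \qquad\qed
\]

\subsection{Blockers that are not level}

\begin{lemma}\label{lem:blockers}
Let $W=W(0,0)$ be sparse, with right blocker $R$.
\begin{enumerate}
\item[(a)] If $W(1,0)$ is sparse, then $R$ is level. Hence both ends of a link are good corners.
\item[(b)] If $R$ is low, then $W(1,-j)$ is not sparse for $1\le j\le k-2$. If moreover $W(1,1-k)$ is sparse, then the lowest point of $W$ is in column $0$.
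\item[(c)] If $R$ is low and $W(0,-j)$ is sparse, where $1\le j\le k-1$, then the right blocker of $W(0,-j)$ is not high.
\item[(d)] If $W$ has no good corner, then it shares no point with any other sparse window.
\end{enumerate}
\end{lemma}

\begin{proof}
We begin with an observation.
\begin{quote}
$(*)$ If a sparse window contains $R$ and a point $p$ of $W$ that is not in the top row of $W$, then $R$ is not low.
\end{quote}
Indeed, let $p$ be in row $r\le k-2$. The point $R$ is in a row of index at least $0$. Lemma~\ref{lem:sparse}(a), applied to the two windows, gives $\eta(R)\ge\eta(p)-r$ and $\eta(p)\ge\eta_{k-1}-(k-2-r)$.

(a) The window $W(1,0)$ contains $R$ and $k-1\ge2$ points of $W$. Apply $(*)$ and its mirror image.

(b) For $1\le j\le k-1$, the window $W(1,-j)$ contains $R$. It also contains the points of $W$ in rows $0,\dots,k-1-j$, except one that may be in column $0$. Apply $(*)$.

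(c) Suppose that the right blocker $R'$ of $W'=W(0,-j)$ is high. The ordinate of $R$ is between two ordinates of points of $W'$, and that of $R'$ is between two ordinates of points of $W$. Of the two windows, take the one whose rightmost point is further right (either one in case of a tie). Both $R$ and $R'$ are right blockers of it. So it has a level right blocker, contrary to our choice.

(d) No blocker of $W$ is level. After a reflection we may assume that $R$ is low. Since no corner is good, the bottom blocker is then leftward, the left blocker is high, and the top blocker is rightward. This pattern is invariant under quarter turns.

Let $W(i,j)\ne W$ be sparse and share a point with $W$. By Lemma~\ref{lem:sparse}(b) and part (a), $i\ne0$ and $j\ne0$. After a rotation, $i\ge1$ and $j\le-1$. Then $W(i,j)$ contains $R$, and the shared point is not in the top row of $W$. This contradicts $(*)$.
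\end{proof}

\subsection{Reduction to the boundary}
A node is \emph{concave} if exactly three windows around it are sparse. It is \emph{straight} if exactly two are sparse and they form a link. A corner of a sparse window is \emph{convex} if it is not an end of any link. Thus a node at which two sparse tiles meet only diagonally carries two convex corners. We use the following notation.
\begin{itemize}
\item $e$, $f$ and $f^\times$ are the numbers of links, full nodes and crosses.
\item $n_1$, $n_2$ and $n_3$ are the numbers of convex corners, straight nodes and concave nodes.
\item $n_0$ is the number of sparse windows with no good corner.
\item The \emph{value} $\gamma$ of a convex corner is $0$ if it is bad. If it is good, its value is $1/2$ when its node carries two convex corners, and $1$ otherwise. The sum of all values is $g$.
\end{itemize}
By Lemma~\ref{lem:blockers}(a),
\begin{equation}\label{eq:Bm}
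B\ge g+n_2+n_3+f+f^\times,\qquad 4m=n_1+2n_2+3n_3+4f .
\end{equation}

Consider a link $W(i,j),W(i+1,j)$. Each of the two windows has one point that the other lacks, and these two points lie in the same row. The \emph{index} of the link at its upper end is the number of rows of the windows below that row. Its index at the lower end is the number of rows above. Indices of vertical links are defined symmetrically. The two indices of a link add up to $k-1$.

At a cross, all four links have index $0$. At any other full node, the two horizontal links have positive indices with sum $k$, because the two windows on the left have the same leftmost point. The same is true of the two vertical links.

A \emph{flag} is a link together with an end that is not full. The number of flags is $F=2e-4f=n_2+2n_3$. Writing $c$ for the index of a flag and summing all indices, we get
\begin{equation}\label{eq:indices}
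(k-1)e=2k(f-f^\times)+\sum_{\rm flags}c .
\end{equation}

Next we count the points that are the lowest point of some sparse window. By Lemma~\ref{lem:sparse}(b), the sparse windows with a given lowest point are consecutive and at the same height. The lowest point changes along a horizontal link exactly when the index at the upper end is $0$. So the number of these points is $m$ minus the number of horizontal links with positive index at the upper end. By Lemma~\ref{lem:blockers}(d), a further $(k-1)n_0$ points in cells have not been counted. We add this estimate to its three rotated versions and obtain
\begin{equation}\label{eq:points}
4n\ge4m-2e+4f^\times+F_0+4(k-1)n_0 ,
\end{equation}
where $F_0$ is the number of flags of index $0$.

By \eqref{eq:indices},
\[
4kf^\times-2e+F_0=-(k-1)F+\sum_{\rm flags}(2c-1)^+ .
\]
Call $(2c-1)^+/(k-1)$ the \emph{bonus} of a flag. Combining the last identity with \eqref{eq:Bm} and \eqref{eq:points} gives
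\begin{equation}\label{eq:Sigma}
\frac{4\big(n+(k-1)B-km\big)}{k-1}\ \ge\ \Sigma:=4g+4n_0-n_1+n_2-n_3+\sum_{\rm flags}\text{bonus}.
\end{equation}

\subsection{Proof of \eqref{eq:count}}
We must show that $\Sigma\ge0$. Cut the boundary of the union of the sparse tiles at its convex corners and concave nodes. This produces straight \emph{sides}, some of which may be closed curves on the torus. Attach each flag to the side through its node that is perpendicular to the common edge of its two tiles.

Give each convex corner the credit $4\gamma-2$. This is nonnegative for a good corner and equals $-2$ for a bad one. Give a side of length $s$ the bonuses of its flags, together with
\begin{itemize}
\item $s$, if both its ends are convex or if it is closed;
\item $s-1$, if one end is convex and the other is concave;
\item $s-2$, if both ends are concave. Here $s\ge2$ by Lemma~\ref{lem:sparse}(b).
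\end{itemize}
The credits add up to $\Sigma-4n_0$.

\medskip\noindent\textbf{Windows in no link.}
The four corners and four sides of such a window have total credit $4\sum\gamma-4$. If no corner is good, the term $4n_0$ compensates for this. If some blocker is level, then two corners are good and $\sum\gamma\ge1$. Otherwise, say that the north-east corner is good. Then $R$ is high, so $W(1,1)$ is not sparse by Lemma~\ref{lem:blockers}(b), and this corner has value $1$.

\medskip\noindent\textbf{The other windows.}
It remains to find $2$ units for each bad convex corner of a window that belongs to a link. By symmetry, let it be the north-east corner of $W=W(0,0)$, with $R$ low. We charge it to the side that descends from this corner. Let $s$ be the length of that side.

\emph{Case 1: the lower end is concave.} Then $W(1,-s)$ is sparse, so $s\ge k-1$ by Lemma~\ref{lem:blockers}(b). If $s\ge3$, the side can pay $2$ without using its bonuses. If $s=2$, then $k=3$ and the lowest point of $W$ is in column $0$. The indices of the two flags of the side are the columns of the other two points of $W$, namely $1$ and $2$. The credit of the side is then $1+\frac12+\frac32=3$, and one unit is left over.

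\emph{Case 2: the lower end is convex and $s\ge2$.} The side can pay $2$ without using its bonuses. If it is charged by both of its ends, then $s\ge k+1\ge4$ by Lemma~\ref{lem:blockers}(c), and it can pay $4$.

\emph{Case 3: the lower end is convex and $s=1$.} The side is charged only once, since $R$ is not both low and high. It pays $1$. The window $W$ belongs to a single link, formed with $W(-1,0)$. Both ends of this link are flags, and their indices add up to $k-1$. So their bonuses add up to at least $(2k-4)/(k-1)\ge1$, and we take the missing unit from them. The only other use of bonuses is in Case 1 with $s=2$. Such a side loses at most one unit in this way, and it has one to spare.

A conflict remains only if both windows of the link fall under Case 3. Then the two tiles form an isolated domino. If one of its two long sides is not charged, that side pays the missing unit. Otherwise all four corners are bad, and they are charged to four different sides.

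We show that this is impossible. Let $W_1$ be the left window and $W_2$ the right one. Up to reflection, the top blocker of $W_1$ is rightward and the bottom blocker of $W_2$ is leftward. The two windows have the same highest point or the same lowest point, and after a half turn we may assume the former. The top blocker of $W_1$ is then also a top blocker of $W_2$, and its abscissa is between two abscissae of $W_2$. So $W_2$ has a level top blocker, and its north-east corner is good. This is a contradiction.

Hence $\Sigma\ge0$, and Proposition~\ref{prop:B} holds for $k\ge3$.\qed

\section{The case $k=2$}\label{sec:two}

A sparse window now has its two points in diagonally opposite cells. A right blocker is level exactly when its ordinate is between $\eta_1$ and $\eta_2$.

The four windows around a node have one cell in common. Call the node \emph{occupied} if this cell contains a point, and \emph{empty} otherwise. A sparse window has two occupied corners, one for each of its points, and two empty corners.

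Both ends of a link are good corners of one of its windows. Indeed, in a horizontal link, take the unshared point whose ordinate is closer to that of the shared point. It is a level blocker of the window that does not contain it. Straight, concave and convex have the same meaning as in Section~\ref{sec:three}.

We make the following payments to points, and let $B$ be their total.
\begin{enumerate}
\item[(i)] If an occupied node is a good corner of a sparse window, its point receives $1$. If the node is full, its point receives $1$ more.
\item[(ii)] If an empty node is an end of a link, every point of the sparse windows around it receives $1/4$.
\item[(iii)] If an empty node is a good convex corner of a sparse window, both points of that window receive $1/4$.
\end{enumerate}

\subsection{Proof of \eqref{eq:excess}}
To each payment we attach a rectangle $Z_0$ and points that are \emph{billed} for it. We describe this when the node is the north-east corner of $W=W(0,0)$. Since $\xi_2-\xi_1>x$ and $\eta_2-\eta_1>y$, the leftmost and the lowest point of $W$ lie in the frame of every window with position in $Z_0$.

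For (i), choose $W$ with a good corner at the node. The point of the node lies in the center, and by Lemma~\ref{lem:block} the frame contains at least three points. Bill $1$ to the point of the node. If the node is full, it is a cross, and the other four points of Lemma~\ref{lem:cross} lie in the frame. Bill $1/4$ to each of them.

For (ii) at a straight node, and for (iii), choose $W$ with a good corner at the node. For (ii) at a concave or full node, choose $W$ so that $W(1,0)$ and $W(0,1)$ are sparse. In each case the recipients lie in $Q$ and in the frame, and the frame contains at least four points. Bill $1/4$ to each recipient.

Now fix a position $z$, and let its window have $J$ points in the center and $J'$ in the frame. At any phase, only one node can have a rectangle containing $z$. On account of such rectangles, a point is billed only when it lies in a cell. A point of the center is billed at most $1$, and only if $J'\ge3$. A point of the frame is billed at most $1/4$, and only if $J'\ge4$. Since $J'/4\le J'-3$ for $J'\ge4$, the total bill integrated over the phases is at most $XY(N(z)-3)^+$. Integrating over $z$ gives \eqref{eq:excess}.\qed

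\subsection{Proof of \eqref{eq:count}}
For a point $p$ in a cell, let $d(p)$ be the number of sparse windows that contain it. Define its \emph{balance} as $1-d(p)$ plus the payments it receives. The balances add up to $n-2m+B$, and we must show that this sum is nonnegative.

Call $p$ \emph{busy} if it lies in two diagonally opposite sparse windows. If $p$ is not busy, then either $d(p)\le1$, or its two sparse windows form a link. Its balance is then nonnegative even without the payments (ii) and (iii).

If $p$ is busy, then $d(p)$ is $2$, $3$ or $4$, and (i) pays it at least $d(p)-2$. So it needs $1$ more. The four nodes adjacent to its node are empty corners of sparse windows containing $p$. Each of them pays it $1/4$, unless it is a bad convex corner. For each such bad corner we take $1/4$ from the other point $p'$ of that window. We must check that $p'$ is not busy and can afford this.

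By symmetry, let the bad corner be the north-east corner of $W=W(0,0)$, with $p$ in the cell $(0,1)$ and $p'$ in the cell $(1,0)$. A leftward top blocker would lie in $W(0,1)$ and $W(-1,1)$, either in the column of $p$ or in no column. Neither of these windows would be sparse, and $p$ would not be busy. So $R$ is low. By the same reasoning, $W(1,0)$ and $W(1,-1)$ are not sparse, and $p'$ is not busy. Let $v$ be the south-west corner of $W$.

Suppose first that $W(0,-1)$ is sparse. Then $v$ is an end of a link and pays $1/4$ to $p'$. The other empty corner of $W(0,-1)$ is good, because $R$ is a level right blocker of that window. So $p'$ is charged only once, and it can pay.

Suppose next that $W(0,-1)$ is not sparse, so that $d(p')=1$. If $v$ is not a bad convex corner, it pays $1/4$ to $p'$, and $p'$ is charged only once. If $v$ is a bad convex corner, the argument above shows that the bottom blocker of $W$ is rightward. As $R$ is low, the south-east corner of $W$ is good. Then $p'$ receives $1$ from (i), which covers both charges.

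This proves Proposition~\ref{prop:B} for $k=2$.\qed

\section{Derivation of Theorems \ref{thm:windows} and \ref{thm:main}}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{thm:windows}]
Integrate \eqref{eq:count} over the phases. By \eqref{eq:means}, \eqref{eq:excess} and \eqref{eq:range},
\[
k\Delta\le XY|P|+(k-1)\frac{XY}{xy}\,E\le XY|P|+kE. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem~\ref{thm:DT}, only the upper bound for $k\ge2$ and $0<x,y<1$ has to be proved.

Assume first that \eqref{eq:range} holds, and let $P$ be periodic as in Theorem~\ref{thm:windows}. Then
\[
wh\,|P|=\int N(z)\,dz=(k+1)M^2-\Delta+E\ \ge\ (k+1)M^2-\frac{XY}k|P| .
\]
Since $X=k-(w-1)$ and $Y=k-(h-1)$, we have
\[
wh+\frac{XY}k=(k+1)A^*,\qquad\text{where } A^*=1+\frac{(w-1)(h-1)}k .
\]
Hence $|P|/M^2\ge1/A^*$.

Now take any $(w,h)$-piercing set of finite lower density $\delta$, and fix $\varepsilon>0$. For each large integer $M$, some half-open square of the grid $M\Z^2$ contains at most $(\delta+\varepsilon)M^2$ of its points. Repeat these points periodically, and add all integer points within distance $1$ of the grid lines. The new set is $(w,h)$-piercing, because a rectangle of either size that meets a grid line contains one of the added points. Its density is at most $\delta+\varepsilon+O(1/M)$. Letting $M\to\infty$ and $\varepsilon\to0$ gives $\delta\ge1/A^*$.

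Finally, suppose that \eqref{eq:range} fails. Increase $x$ until equality holds in \eqref{eq:range}, which happens at some $x'<1$. A $(w,h)$-piercing set is also $(k+x',h)$-piercing. Therefore $A(w,h)\le A(k+x',h)\le k$.
\end{proof}

\end{document}
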